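# The Dirichlet problem for N-elliptic pencils on rough domains: weighted $L^p$ estimates uniform in all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denk, Mennicken and Volevich proved a parameter-uniform $L^2$ estimate for the Dirichlet problem for an $N$-elliptic pencil with smooth coefficients and smooth boundary. We prove this estimate in $L^p(\omega)$, for $1<p<\infty$ and Muckenhoupt weights $\omega$, with coefficients of small mean oscillation and Reifenberg flat domains. Neither strong ellipticity nor regular degeneration is assumed. The estimate is a special case of one in which each order of differentiation carries its own parameter, and the constant is independent of all of them. On bounded domains we show that the index is zero. We also show that the pencil is uniformly invertible for large parameter exactly when the limit Dirichlet problem has trivial kernel.

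## 1. Introduction

Let $m>\mu\ge1$ and
$$A(\lambda)=A_{2m}+\lambda A_{2m-1}+\dots+\lambda^{2m-2\mu}A_{2\mu},$$
where $A_j$ is a scalar differential operator of order $j$. The pencil is *$N$-elliptic* if its principal symbol satisfies
$$|A^0(x,\xi,\lambda)|\ge K^{-1}|\xi|^{2\mu}(\lambda+|\xi|)^{2m-2\mu}\qquad(\xi\in\mathbb R^n,\ \lambda\ge0).\tag{1}$$
The main theorem of [DMV1] is an a priori estimate for the Dirichlet problem in the $L^2$ space with Fourier weight $(1+|\xi|)^\mu(\lambda+|\xi|)^{m-\mu}$. It is uniform in $\lambda$ and has the remainder term $\lambda^{m-\mu}\|u\|_{L^2}$. It assumes smooth coefficients, a smooth boundary, and the Vishik–Lyusternik condition of regular degeneration.

### Previous results

*Smooth problems.* Denk, Mennicken and Volevich [DMV2] extended the $L^2$ estimate to general boundary conditions and proved that their ellipticity conditions are necessary. The corresponding small-parameter theory is due to Frank [F] and Volevich [V]. Denk and Volevich [DV] treated more general Newton polygons; see [NS] for recent work on mixed-order boundary problems. Sweers [Sw] obtained two-sided $L^p$ estimates for a class of singularly perturbed Dirichlet problems. I have not compared the hypotheses of [Sw] and [NS] in detail, and I claim no novelty for unweighted $L^p$ estimates with smooth data.

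*Rough problems.* For coefficients of small mean oscillation on Reifenberg flat domains, $L^p$ estimates are due to Byun and Wang [BW] in second order and to Dong and Kim [DK1] in higher order. Weighted versions are in [DK2, CK], and Lipschitz domains are treated in [MMS]. These works assume strong ellipticity or coercivity, and they do not address uniformity when the order drops from $2m$ to $2\mu>0$. Niu and Shen [NiS] prove uniform estimates for a coercive fourth-order perturbation of second-order systems in periodic homogenization.

### What is new

1. The estimate of [DMV1] holds in weighted $L^p$, for discontinuous coefficients and possibly fractal boundaries, under the symbol condition (1). In dimension two we also assume proper ellipticity, as [DMV1] does.
2. It holds with $m+1$ independent parameters, with no relation between their sizes and no regular degeneration hypothesis.
3. In this setting the index is zero, and there is a necessary and sufficient condition for deleting the remainder term.

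For example, $|\xi|^{2\mu}(|\xi|^2+i\lambda^2)^3$ satisfies (1), but its values lie in no half-plane through the origin. So coercivity is not available.

We treat scalar operators and Dirichlet conditions in dimension $n\ge2$. We do not treat the general boundary conditions of [DMV2].

The main step is a Wiener–Hopf factorization with bounds independent of all parameters (Lemma 1). Solving half-space problems by factorization is the method of Vishik and Eskin [E]. The boundary cutoff in Lemma 4 follows [DK1]. The level-set argument in Proposition 5 follows Caffarelli–Peral [CP] and Shen [Sh].

## 2. Results

Let $n\ge2$, $m\ge1$ and $D=-i\partial$. Fix arbitrary numbers $w_0,\dots,w_m>0$. Write $w_\alpha=w_{|\alpha|}$ and
$$W(r)=\sum_{k=0}^m w_kr^k,\qquad \mathcal Du=(w_\alpha D^\alpha u)_{|\alpha|\le m},\qquad \mathcal D^*f=\sum_{|\alpha|\le m}w_\alpha D^\alpha f_\alpha .$$
For a complex matrix $a=(a_{\alpha\beta})_{|\alpha|,|\beta|\le m}$, possibly depending on $x$, put
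$$L=\mathcal D^*a\mathcal D,\qquad P_a(\xi)=\sum_{\alpha,\beta} w_\alpha w_\beta a_{\alpha\beta}\xi^{\alpha+\beta}.$$

A constant matrix $a$ is **$(K,R)$-elliptic** if $|a_{\alpha\beta}|\le K$,
$$|P_a(\xi)|\ge K^{-1}W(|\xi|)^2\quad\text{for }|\xi|\ge1/R,\tag{2}$$
and $P_a$ has a continuous logarithm on $\{|\xi|\ge1/R\}$. The last condition is automatic for $n\ge3$. For $n=2$ it says that the part of degree $2m$ has winding number zero, that is, it is properly elliptic.

An open set $\Omega\subset\mathbb R^n$ is **$(\delta,R)$-flat** if, for every $x_0\in\partial\Omega$ and $r\le R$, there is a unit vector $e$ with
$$B_r(x_0)\cap\{(x-x_0)\cdot e>\delta r\}\subset\Omega\cap B_r(x_0)\subset\{(x-x_0)\cdot e>-\delta r\}.$$
Unbounded sets, including $\mathbb R^n$, are allowed. We always take $\delta\le1/8$.

A function $a$ on $\Omega$ is **$(\delta,R)$-BMO** if, for every ball $B$ of radius at most $R$, there is a constant $c$ with $\int_{B\cap\Omega}|a-c|\le\delta|B|$.

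For a Muckenhoupt weight $\omega\in A_p(\mathbb R^n)$, let $\|\cdot\|_{p,\omega}$ be the norm of $L^p(\omega\,dx)$. We use two spaces.

- $X=W_0^{m,p}(\Omega,\omega)$ is the completion of $C_c^\infty(\Omega)$ in the norm $\|\mathcal Du\|_{p,\omega}$. Its elements are extended by zero.
- $Y$ consists of the distributions $\mathcal D^*f$ on $\Omega$ with $f\in L^p(\Omega,\omega)$. Its norm is the infimum of $\|f\|_{p,\omega}$ over all such representations.

**Theorem A.** *Let $1<p<\infty$ and $K\ge1$. There are $\delta>0$ and $C$, depending only on $n,m,p,K$, with the following property. Let $w_0,\dots,w_m,R>0$ be arbitrary and let $[\omega]_{A_p}\le K$. Suppose that $\Omega$ is $(\delta,R)$-flat, that $a$ is $(\delta,R)$-BMO, and that $a(x)$ is $(K,R)$-elliptic for almost every $x\in\Omega$.*

*(a) For every $u\in X$,*
$$\|\mathcal Du\|_{p,\omega}\le C\Big(\|Lu\|_Y+\big(W(1/R)-w_0\big)\|u\|_{p,\omega}\Big).\tag{3}$$

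*(b) If $W(1/R)-w_0\le w_0/(2C)$, then $L:X\to Y$ is invertible and $\|L^{-1}\|\le2C$.*

*(c) If $\Omega$ is bounded, then $L:X\to Y$ is Fredholm of index zero. Its kernel is the same as for $p=2$, $\omega=1$.*

The reverse bound $\|Lu\|_Y\le C\|\mathcal Du\|_{p,\omega}$ is immediate. Condition (2) is also necessary, up to the values of $K$ and $R$, in the model case of constant coefficients on $L^2(\mathbb R^n)$. There Plancherel's theorem and (3) give $W(|\xi|)\lesssim|P_a(\xi)|/W(|\xi|)+W(1/R)-w_0$. Moreover, $W(1/R)-w_0\le W(|\xi|)/(R|\xi|)$ when $R|\xi|\ge1$.

As an example with several parameters, take $W(r)=(1+r)^\mu\prod_j(r+\lambda_j)$. This covers $(-\Delta)^\mu\prod_j(-\Delta+c_j\lambda_j^2)$ for fixed $c_j\notin(-\infty,0]$, uniformly in all $\lambda_j>0$.

We now return to pencils, written in divergence form:
$$A(\lambda)u=\sum_{k,l=\mu}^m\lambda^{2m-k-l}\sum_{|\alpha|\le k,\ |\beta|\le l}D^\alpha\big(a^{kl}_{\alpha\beta}D^\beta u\big).\tag{4}$$
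Every pencil with smooth coefficients has this form locally. The coefficients with $|\alpha|=k$ and $|\beta|=l$ are called *principal*; they define $A^0$. The limit operator is $A_\infty=\sum_{|\alpha|,|\beta|\le\mu}D^\alpha a^{\mu\mu}_{\alpha\beta}D^\beta$.

Let $\|\cdot\|_\lambda$ and $\|\cdot\|_\lambda^*$ be the norms of $X$ and $Y$ for $w_k=\lambda^{m-\max(k,\mu)}$. Let $W^{-\mu,p}(\Omega,\omega)$ be the space of sums $\sum_{|\alpha|\le\mu}D^\alpha f_\alpha$ with $f\in L^p(\Omega,\omega)$, with the infimum norm.

**Theorem B.** *There is $\delta=\delta(n,m,p,K)>0$ with the following property. Let $[\omega]_{A_p}\le K$ and let $\Omega$ be $(\delta,R_0)$-flat. Suppose that all coefficients in (4) are measurable and bounded by $K$, and that the principal ones are $(\delta,R_0)$-BMO. Suppose that, for almost every $x$, (1) holds and, if $n=2$, $A^0(x,\cdot,0)$ is properly elliptic.*

*(a) For $\lambda\ge1$ and $u\in X$,*
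$$\|u\|_\lambda\le C\big(\|A(\lambda)u\|_\lambda^*+\lambda^{m-\mu}\|u\|_{p,\omega}\big),\qquad C=C(n,m,p,K,R_0).\tag{5}$$

*(b) If $\Omega$ is bounded, then $A(\lambda):X\to Y$ is Fredholm of index zero, and the following are equivalent.*

- *(i) $A_\infty$ is injective on $W_0^{\mu,p}(\Omega,\omega)$.*
- *(ii) For all large $\lambda$, $A(\lambda)$ is invertible and $\|u\|_\lambda\le C'\|A(\lambda)u\|_\lambda^*$, with $C'$ independent of $\lambda$.*

*(c) Suppose that $\Omega$ is bounded, (i) holds, and $F\in W^{-\mu,p}(\Omega,\omega)$. Then, as $\lambda\to\infty$, $\lambda^{2m-2\mu}A(\lambda)^{-1}F$ converges in the norm of $W_0^{\mu,p}(\Omega,\omega)$ to the unique solution of $A_\infty u=F$.*

In particular, the theorem applies for every $p$ and every $\omega\in A_p$ when the principal coefficients are in VMO and $\Omega$ is a bounded $C^1$ domain.

For inhomogeneous data $u-g\in X$, applying (5) to $u-g$ adds the term $C\|g\|_\lambda$. On smooth manifolds this term can be made explicit. Using the Besov norms $B^s=B^s_{pp}(\partial M)$, set
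$$[g]_{j,\lambda}=\|g\|_{B^{m-j-1/p}}+\begin{cases}\lambda^{m-\mu}\|g\|_{B^{\mu-j-1/p}},&0\le j<\mu,\\ \lambda^{m-j-1/p}\|g\|_{L^p},&\mu\le j<m.\end{cases}$$

**Corollary C.** *Let $A(\lambda)$ be a smooth $N$-elliptic pencil on a smooth compact manifold $M$ with boundary, with $A_{2m}$ properly elliptic if $n=2$. For $1<p<\infty$, $\lambda\ge1$ and $u\in W^{m,p}(M)$,*
$$\|u\|_\lambda\le C\Big(\|A(\lambda)u\|_\lambda^*+\sum_{j=0}^{m-1}[\partial_\nu^ju]_{j,\lambda}+\lambda^{m-\mu}\|u\|_{L^p}\Big).$$
*Here the norms are defined by a fixed atlas with $\omega=1$, and $C$ is independent of $u$ and $\lambda$.*

For $p=2$, Plancherel's theorem shows that these norms are uniformly equivalent to those of [DMV1], so we recover its main theorem. The threshold $\lambda\ge1$ can be replaced by any $\lambda\ge\lambda_0>0$, with the same proofs.

### Notation and standard tools

Write $\langle F\rangle_{q,B}=(|B|^{-1}\int_B|F|^q)^{1/q}$ and $\mathcal M_qF(x)=\sup_{B\ni x}\langle F\rangle_{q,B}$, the supremum being over balls. Put $\mathcal M=\mathcal M_1$ and $B_r=B_r(0)$. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ never depend on the $w_k$. We use two standard facts; see [G].

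**(M)** Marcinkiewicz's theorem. If $b$ is smooth and $|\xi^\gamma\partial^\gamma b|\le1$ for $|\gamma|\le n$, then $\|b(D)\|_{L^q\to L^q}\le C(n,q)$ for $1<q<\infty$.

**(W)** If $[\omega]_{A_p}\le K$, there are $s\in(1,p)$, $\kappa\in(0,1]$ and $C$, depending only on $n,p,K$, such that:

- $L^p(\omega)$ embeds continuously in $L^s_{\rm loc}$, and $\|\mathcal M_sF\|_{p,\omega}\le C\|F\|_{p,\omega}$;
- $\omega(E)\le C(|E|/|Q|)^\kappa\omega(Q)$ for measurable subsets $E$ of cubes $Q$;
- the dual weight $\omega'=\omega^{1-p'}$ satisfies $[\omega']_{A_{p'}}\le C$.

## 3. A uniform factorization

In Sections 3 and 4, $a$ is constant and $(K,1)$-elliptic, and $P=P_a$. Write $\xi=(\xi',\xi_n)$. The coefficient of $\xi_n^{2m}$ in $P$ is $a_*w_m^2$, where $K^{-1}\le|a_*|\le K$.

**Lemma 1.** *For $|\xi'|\ge1$, the polynomial $P(\xi',\cdot)$ has $m$ roots $z$ in each of the open upper and lower half-planes. Put*
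$$P_\pm(\xi)=w_m\prod_{\pm\operatorname{Im}z>0}(\xi_n-z),$$
*so that $P=a_*P_+P_-$. Then, for $|\xi'|\ge1$ and $\sigma\in\{1,-1\}$,*
$$\big|\partial_{\xi'}^\gamma\partial_{\xi_n}^l\big(P_\pm^{\,\sigma}\big)(\xi)\big|\le C(n,m,K,\gamma,l)\,|\xi'|^{-|\gamma|}|\xi|^{-l}\,W(|\xi|)^\sigma.\tag{6}$$

*Proof.* Estimating each monomial and using (2), we find $C_1\ge1$ such that
$$\Big|\frac{P(\xi+h)}{P(\xi)}-1\Big|\le C_1\frac{|h|}{|\xi|}\qquad(\xi\in\mathbb R^n,\ |\xi|\ge1,\ h\in\mathbb C^n,\ |h|\le|\xi|).\tag{7}$$
Put $c=1/(100C_1)$. Fix $\xi'$ with $\rho=|\xi'|\ge1$, and fix $h'\in\mathbb C^{n-1}$ with $|h'|\le c\rho$. Let $Q(\tau)=P(\xi'+h',\tau)$.

*Step 1: the roots stay away from the real axis.* Let $Q(z)=0$. Apply (7) at the point $(\xi',\operatorname{Re}z)$ with $h=(h',i\operatorname{Im}z)$. This shows that $|\operatorname{Im}z|>c|(\xi',\operatorname{Re}z)|$. Hence $|\operatorname{Im}z|\gtrsim\rho+|z|$, and therefore
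$$|\tau-z|\approx\max(|\xi|,|z|)\qquad(\tau\in\mathbb R,\ \xi=(\xi',\tau)).\tag{8}$$

*Step 2: the roots are balanced at most scales.* Let $N_\pm(r)$ count, with multiplicity, the roots of $Q$ with $|z|<r$ and $\pm\operatorname{Im}z>0$. Let $J$ be a large constant. Call $r\ge\rho$ *good* if:

1. $r\ge J\rho$;
2. no root has modulus in $[r/J,Jr]$;
3. for some $k$, we have $w_jr^j\le J^{-1}w_kr^k$ for all $j\ne k$.

Condition 3 can fail only where two of the monomials $w_jr^j$ have ratio in $[1/J,J]$. So the set of $r\ge\rho$ that are not good has $dr/r$-measure at most $C(m)\log J$.

We claim that $N_+(r)=N_-(r)$ for good $r$, if $J=J(n,m,K)$ is large. We compute in two ways the increment $\Delta$ of $\arg Q$ along $[-r,r]$.

A root with $|z|<r/J$ contributes $\pi\operatorname{sgn}(\operatorname{Im}z)+O(1/J)$. A root with $|z|>Jr$ contributes $O(1/J)$. Thus
$$\Delta=\pi\big(N_+(r)-N_-(r)\big)+O(1/J).$$

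Next let $\theta$ be a continuous argument of $P$ on $\{|\xi|\ge1\}$. By (7), $|Q(\tau)/P(\xi',\tau)-1|\le1/100$ for real $\tau$. So $\Delta$ differs from $\theta(\xi',r)-\theta(\xi',-r)$ by less than $1/10$. By (7) and condition 1,
$$\theta(\xi',\pm r)=\theta(0,\pm r)+O(1/J).$$

On the sphere $|\xi|=r$, condition 3 shows that $P$ differs by $O(W(r)^2/J)$ from the sum of its terms with $|\alpha|=|\beta|=k$. That sum is even in $\xi$. By (2), $P(\xi)/P(-\xi)=1+O(1/J)$ on this sphere.

The continuous function $\theta(\xi)-\theta(-\xi)$ therefore stays within $O(1/J)$ of $2\pi\mathbb Z$. The sphere is connected, so the function stays near a single multiple of $2\pi$. The function is odd, so that multiple is zero. Hence $|\Delta|\le1/10+O(1/J)$, which proves the claim.

All large $r$ are good, so each half-plane contains $m$ roots.

*Step 3: the two factors have the same size.* Put
$$\Phi(r)=\sum_{\operatorname{Im}z>0}\log\max(r,|z|)-\sum_{\operatorname{Im}z<0}\log\max(r,|z|).$$
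Then $\Phi(r)=0$ for large $r$, and $r\Phi'(r)=N_+(r)-N_-(r)$ almost everywhere. By Step 2, $|\Phi|\lesssim1$ on $[\rho,\infty)$.

By (8), the two numbers $|P_\pm(\xi'+h',\tau)|$ are therefore comparable. Their product is comparable to $W(|\xi|)^2$. Hence
$$|P_\pm(\xi'+h',\tau)|\approx W(|\xi|).$$
By (8), this remains true if $\tau$ is replaced on the left by $\tau+h_n$, where $h_n\in\mathbb C$, $|h_n|\le c'|\xi|$, and $c'>0$ is small.

No root meets the real axis as $h'$ varies, so the coefficients of $P_\pm$ are holomorphic in $h'$. Cauchy's estimates now give (6). ∎

## 4. Constant coefficients

Put $\hat w_k=\max_{l\ge k}w_l$, and define $\hat{\mathcal D}$ and $\hat{\mathcal D}^*$ using $\hat w$ in place of $w$. Note that $\hat w_k|\xi|^k\le W(|\xi|)$ for $|\xi|\ge1$. Let $H$ be either $\mathbb R^n$ or a half-space $\{x_n>b\}$.

The symbol may vanish at low frequencies. We remove these frequencies without changing the data locally. Choose a smooth $2\pi$-periodic function $\sum_kc_ke^{ik\xi_1}$ that vanishes on $[-2,2]$ and has $c_0=1$. Put
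$$Tg(x)=\sum_{k\in\mathbb Z}c_k\,g(x+ke_1).$$
The operator $T$ is bounded on every $L^q$, and it commutes with derivatives and with $1_H$. If $g$ is supported in $\overline{B_{1/2}}$, then $Tg=g$ on $\{|x_1|<1/2\}$.

**Lemma 2.** *There is a linear operator $S$, independent of $q\in(1,\infty)$, with the following properties for $g=(g_\alpha)\in L^q(\mathbb R^n)$.*

1. *$Sg$ vanishes off $H$, and $\|\hat{\mathcal D}Sg\|_q\le C(n,m,K,q)\|g\|_q$.*
2. *$P(D)Sg=\hat{\mathcal D}^*Tg$ in $H$.*
3. *If $U\in W^{m,q}(\mathbb R^n)$ vanishes off $H$ and $P(D)U=\hat{\mathcal D}^*g$ in $H$, then $TU=Sg$.*

*Proof.* Let $\psi$ be smooth, with $\psi=0$ near $[-1,1]$ and $\psi=1$ off $(-2,2)$. Then $\psi(D_1)T=T$. Let $\Pi_\pm$ and $V_\pm$ be the Fourier multipliers with symbols $\psi(\xi_1)P_\pm(\xi)$ and $\psi(\xi_1)/P_\pm(\xi)$, respectively. By (6) they act on tempered distributions. By (6) and (M), the operators $\hat w_\alpha D^\alpha V_\pm$ are uniformly bounded on $L^q$ for $|\alpha|\le m$.

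We record their support properties. The operators $\Pi_\pm$ are differential in $x_n$, so they preserve vanishing on $\{x_n>b\}$ and on $\{x_n<b\}$. If $\operatorname{Im}z>0$, the multiplier $(\xi_n-z)^{-1}$ has convolution kernel $ie^{izx_n}1_{x_n>0}$. If $\operatorname{Im}z<0$, its kernel is supported in $x_n\le0$. Hence $V_+$ preserves vanishing on $\{x_n<b\}$, and $V_-$ preserves vanishing on $\{x_n>b\}$. These properties follow by partial Fourier transformation for Schwartz functions and by transposition for distributions.

Define
$$y=V_-\hat{\mathcal D}^*Tg,\qquad Sg=a_*^{-1}V_+(1_Hy).$$
Then $\|y\|_q\lesssim\|g\|_q$, and property 1 follows.

Next, $P(D)Sg=\Pi_-(1_Hy)$. In $H$ this equals $\Pi_-y=\hat{\mathcal D}^*Tg$, which is property 2.

For property 3, consider
$$a_*\Pi_+TU=V_-P(D)TU=V_-\mathcal D^*(a\mathcal DTU).$$
The last expression lies in $L^q$. The first vanishes off $\overline H$. The middle one equals $y$ in $H$, because $P(D)TU-\hat{\mathcal D}^*Tg$ vanishes in $H$. Thus $a_*\Pi_+TU=1_Hy$. Applying $a_*^{-1}V_+$ gives $TU=Sg$. ∎

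We measure lower-order terms by
$$\ell_ru=\sum_{0\le j<k\le m}w_kr^{j-k}|\nabla^ju|.$$
Thus $\ell_1u\approx\sum_{j<m}\hat w_{j+1}|\nabla^ju|$.

**Lemma 3.** *Let $1<q\le t<\infty$, and let $H=\mathbb R^n$ or $H=\{x_n>b\}$ with $b\ge0$. Suppose that $U\in W^{m,q}(B_{1/2})$ vanishes off $H$, that $g\in L^q(B_{1/2})$, and that $P(D)U=\mathcal D^*g$ in $H\cap B_{1/2}$. Then*
$$\|\mathcal DU\|_{L^q(B_{1/4})}\lesssim\big\||g|+\ell_1U\big\|_{L^q(B_{1/2})}.\tag{9}$$
*If $g=0$, then also*
$$\|\mathcal DU\|_{L^t(B_{1/4})}\lesssim\|\mathcal DU\|_{L^q(B_{1/2})}.\tag{10}$$
*The constants depend only on $n,m,K,q,t$.*

*Proof.* Let $1/4\le r<r'\le1/2$, and let $\eta\in C_c^\infty(B_{r'})$ equal $1$ on $B_r$. We claim that
$$P(D)(\eta U)=\hat{\mathcal D}^*\tilde g\ \text{ in }H,\qquad|\tilde g|\le C_\eta(|g|+\ell_1U)1_{B_{r'}}.$$
For the term $\eta\mathcal D^*g$ this is the Leibniz rule, since $\hat w$ is nonincreasing.

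For a commutator term $w_\alpha w_\beta[D^{\alpha+\beta},\eta]U$, we may assume by symmetry that $|\beta|\ge1$. The commutator has order at most $|\alpha|+|\beta|-1$. It is therefore a sum of operators $D^{\alpha'}\eta'D^{\beta'}$ with $|\alpha'|\le|\alpha|$, $|\beta'|<|\beta|$ and $\eta'\in C_c^\infty(B_{r'})$. Since $w_\alpha\le\hat w_{\alpha'}$ and $w_\beta|D^{\beta'}U|\le\ell_1U$, the claim follows.

By Lemma 2, $\eta U=S\tilde g$ on $B_{1/2}$. Hence, for every $q_1\in[q,\infty)$ for which the right side is finite,
$$\|\hat{\mathcal D}U\|_{L^{q_1}(B_r)}\lesssim\big\||g|+\ell_1U\big\|_{L^{q_1}(B_{r'})}.\tag{11}$$
This proves (9).

Now let $g=0$, and first let $H$ be a half-space. Sobolev's inequality gives
$$\|\ell_1U\|_{L^{q_1}(B_{r'})}\lesssim\|\hat{\mathcal D}U\|_{L^{q_0}(B_{r'})}\qquad\text{if }0\le1/q_0-1/q_1<1/n.$$
Using this and (11) on $n$ pairs of nested balls, we get $\|\hat{\mathcal D}U\|_{L^t(B_{1/4})}\lesssim\|\hat{\mathcal D}U\|_{L^q(B_{1/2})}$. Since $U$ vanishes on the lower half of $B_{1/2}$, Poincaré's inequality gives $\|\nabla^jU\|_{L^q(B_{1/2})}\lesssim\|\nabla^kU\|_{L^q(B_{1/2})}$ for $j\le k\le m$. So $\hat{\mathcal D}$ may be replaced by $\mathcal D$, which gives (10).

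Finally let $H=\mathbb R^n$. Choose $\phi\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $B_2$, and let $E$ be the convolution kernel of the multiplier $(1-\phi)/P$. By (2), (7) and Cauchy's estimates,
$$\big|\partial^\gamma\big((1-\phi)/P\big)\big|\le C_\gamma W(1)^{-2}(1+|\xi|)^{-|\gamma|}.$$
Integration by parts shows that each derivative of $E$ is $O(W(1)^{-2})$ on $\{|x|\ge1/12\}$. Take $\eta\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/3}$. If $h\in L^1(B_{1/2})$ and $P(D)h=0$, then
$$\eta h=\phi(D)(\eta h)+E*[P(D),\eta]h.$$
The coefficients of the commutator vanish on $B_{1/3}$, and they and their derivatives are $O(W(1)^2)$. Hence $\sup_{B_{1/4}}|h|\lesssim\|h\|_{L^1(B_{1/2})}$. Applying this to each $h=w_\alpha D^\alpha U$ gives (10). ∎

## 5. Proof of Theorem A(a)

The hypotheses are invariant under scaling. The substitution $x=\rho\tilde x$ replaces $w_k$ by $w_k\rho^{-k}$ and $R$ by $R/\rho$, and it leaves $K$ and $\delta$ unchanged. A rotation acts on each block $(D^\alpha u)_{|\alpha|=k}$ by a bounded matrix with bounded inverse. So it changes the coefficient bounds and oscillations only by a factor $C(n,m)$. Since the constants in Section 4 do not depend on $w$, that section applies at every scale up to $R$ and in every direction.

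In this section $\Omega$ and $a$ satisfy the hypotheses of Theorem A for some $\delta\le1/8$. The data $f$ are extended by zero.

**Lemma 4.** *Let $1<q<s<\infty$, $q\le t<\infty$ and $\vartheta=1/q-1/s$. Let $u\in W^{m,s}_{\rm loc}(\mathbb R^n)$ vanish almost everywhere off $\Omega$, and let $Lu=\mathcal D^*f$ in $\Omega$ with $f\in L^q_{\rm loc}(\mathbb R^n)$. Put $F=|\mathcal Du|$. Let $B$ be a ball of radius $r\le R/14$, and let $B^*=14B$.*

*Then $F\le F_1+F_2$ on $B$, where $F_1,F_2\ge0$ and*
$$\langle F_1\rangle_{q,B}\lesssim\delta^\vartheta\langle F\rangle_{s,B^*}+\langle f\rangle_{q,B^*},\qquad\langle F_2\rangle_{t,B}\lesssim\langle F\rangle_{q,B^*}+\langle f\rangle_{q,B^*}.\tag{12}$$
*Moreover,*
$$\langle F\rangle_{q,B}\lesssim\delta^\vartheta\langle F\rangle_{s,B^*}+\langle|f|+\ell_ru\rangle_{q,B^*}.\tag{13}$$
*The constants depend only on $n,m,K,q,s,t$.*

*Proof.* If $2B$ is disjoint from $\Omega$, there is nothing to prove.

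If $2B\subset\Omega$, translate and rescale so that $B=B_{1/4}$. Put $H=\mathbb R^n$ and $U=u$.

Otherwise choose $x_0\in2B\cap\partial\Omega$. Translate, rescale and rotate so that $B_{12r}(x_0)$ becomes $B_1$ and
$$B_1\cap\{x_n>\delta\}\subset\Omega\cap B_1\subset\{x_n>-\delta\}.$$
Put $H=\{x_n>\delta\}$ and $U=\chi(x_n)u$. Here $\chi=0$ on $(-\infty,\delta]$, $\chi=1$ on $[2\delta,\infty)$, and $|\chi^{(i)}|\lesssim\delta^{-i}$.

Let $Z=\{|x'|<1/2,\ |x_n|<2\delta\}$. Since $u=0$ on $Z\cap\{x_n<-\delta\}$, Poincaré's inequality in $x_n$ gives
$$\|\nabla^ju\|_{L^q(Z)}\lesssim\delta^{k-j}\|\nabla^ku\|_{L^q(Z)}\qquad(j\le k\le m).$$
By the Leibniz rule,
$$\|\nabla^k(u-U)\|_{L^q(B_{1/2})}\lesssim\|\nabla^ku\|_{L^q(Z)}\qquad(0\le k\le m).\tag{14}$$

In both cases we now have $B\subset B_{1/4}$, $B_1\subset B^*$ and $H\cap B_{1/2}\subset\Omega$.

We next freeze the coefficients. Let $c$ be a constant matrix with $\int_{B_{1/2}\cap\Omega}|a-c|\lesssim\delta$. Choose $x_1\in B_{1/2}\cap\Omega$ at which $a$ is elliptic and $|a-c|$ is at most its average over $B_{1/2}\cap\Omega$. Then $\bar a=a(x_1)$ is $(CK,1)$-elliptic, and $\int_{B_{1/2}\cap\Omega}|a-\bar a|\lesssim\delta$.

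In $H\cap B_{1/2}$ we have $P_{\bar a}(D)U=\mathcal D^*g$, where
$$g=1_{H\cap B_{1/2}}\big(f+(\bar a-a)\mathcal Du-\bar a\,\mathcal D(u-U)\big).$$
We use (14), Hölder's inequality, the boundedness of $a$, and $|Z|\lesssim\delta$. They give
$$\|g\|_q+\|\mathcal D(u-U)\|_{L^q(B_{1/2})}\lesssim\|f\|_{L^q(B_1)}+\min\big(\delta^\vartheta\|F\|_{L^s(B_1)},\|F\|_{L^q(B_1)}\big).\tag{15}$$

Let $v=S\big((w_\alpha g_\alpha/\hat w_\alpha)_\alpha\big)$, where $S$ is the operator of Lemma 2 for $\bar a$. Then $\|\mathcal Dv\|_q\lesssim\|g\|_q$. The function $h=U-v$ vanishes off $H$ and solves $P_{\bar a}(D)h=0$ in $H\cap B_{1/2}$. Put
$$F_1=|\mathcal D(u-U)|+|\mathcal Dv|,\qquad F_2=|\mathcal Dh|.$$

The bound for $F_1$ follows from (15). Estimate (15) also gives $\|\mathcal Dh\|_{L^q(B_{1/2})}\lesssim\|F\|_{L^q(B_1)}+\|f\|_{L^q(B_1)}$, so (10) yields the bound for $F_2$.

Finally, (14) gives $\|\ell_1U\|_{L^q(B_{1/2})}\lesssim\|\ell_1u\|_{L^q(B_1)}$. So (13) follows from (9) and (15) after scaling back. ∎

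**Proposition 5.** *Let $[\omega]_{A_p}\le K$, and let $\delta$ be small in terms of $n,m,p,K$. Suppose that $u\in W^{m,p}(\mathbb R^n,\omega)$ vanishes almost everywhere off $\Omega$, and that $Lu=\mathcal D^*f$ in $\Omega$ with $f\in L^p(\omega)$. Then*
$$\|\mathcal Du\|_{p,\omega}\le C(n,m,p,K)\,\big\||f|+\ell_Ru\big\|_{p,\omega}.$$

*Proof.* Take $s$ and $\kappa$ from (W), and put $q=(1+s)/2$ and $t=2p/\kappa$. Rescale so that $R=7\sqrt n$. Then Lemma 4 applies to the circumscribed ball of any cube of side at most $1$. Put
$$F=|\mathcal Du|,\qquad G=|f|+\ell_Ru,\qquad\Psi=\delta^\vartheta\mathcal M_sF+\mathcal M_sG.$$
Let $J\ge1$ and $\gamma=J^{-t/q}$. For $z>0$, the set $O_z=\{\mathcal M_qF>z\}$ is open. Among the dyadic cubes of side at most $1$ contained in $O_z$, take the maximal ones. They partition $O_z$.

Let $Q$ be one of these cubes, with circumscribed ball $B$. Suppose that $\Psi\le\gamma z$ at some point of $Q$. There are two cases.

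- If $Q$ has side $1$, then (13) gives $\langle F\rangle_{q,Q}\lesssim\gamma z$.
- If $Q$ is smaller, its parent lies in $B^*$ and meets the complement of $O_z$. So $\langle F\rangle_{q,B^*}\le z$. Then (12) gives $\langle F_1\rangle_{q,Q}\lesssim\gamma z$ and $\langle F_2\rangle_{t,Q}\lesssim z$.

In either case, Chebyshev's inequality gives
$$|Q\cap\{F>Jz\}|\lesssim(\gamma^q+J^{-t})|Q|=2J^{-t}|Q|.$$
By (W), $\omega(Q\cap\{F>Jz\})\lesssim J^{-2p}\omega(Q)$. Since $\{F>Jz\}\subset O_z$ up to a null set, summing over the cubes gives
$$\omega\{F>Jz\}\le CJ^{-2p}\omega(O_z)+\omega\{\Psi>\gamma z\}.$$
Multiply by $pz^{p-1}$, integrate, and use (W):
$$\|F\|_{p,\omega}^p\le CJ^{-p}\|F\|_{p,\omega}^p+C(J/\gamma)^p\big(\delta^{\vartheta p}\|F\|_{p,\omega}^p+\|G\|_{p,\omega}^p\big).$$
Here $C$ is independent of $J$ and $\delta$, and $\|F\|_{p,\omega}$ is finite. Choose $J$ large and then $\delta$ small, and absorb the terms containing $F$. ∎

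It remains to estimate $\ell_Ru$. Let $\varphi\in C_c^\infty(B_1)$ have integral $1$ and vanishing moments of orders $1,\dots,m$. Put $\varphi_r=r^{-n}\varphi(\cdot/r)$. For smooth $u$ and $j<k\le m$, Taylor's formula and differentiation of the kernel give
$$|\nabla^ju-\varphi_r*\nabla^ju|\lesssim r^{k-j}\mathcal M(\nabla^ku),\qquad|\varphi_r*\nabla^ju|\lesssim r^{-j}\mathcal Mu.\tag{16}$$
Take $r=\varepsilon R$ with $0<\varepsilon<1$. By (W) and density, every $u\in X$ satisfies
$$\|\ell_Ru\|_{p,\omega}\le C\varepsilon\|\mathcal Du\|_{p,\omega}+C\varepsilon^{-m}\big(W(1/R)-w_0\big)\|u\|_{p,\omega}.$$
Insert this in Proposition 5, choose $\varepsilon$ small, and take the infimum over $f$. This proves (3). ∎

## 6. Proof of Theorem A(b) and (c)

We now indicate the exponent and weight by subscripts. The space $X_{p,\omega}$ is reflexive. By the Hahn–Banach theorem, $Y_{p,\omega}$ is isometrically the antidual of $X_{p',\omega'}$.

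The adjoint of $L$ is $L^*=\mathcal D^*a^*\mathcal D:X_{p',\omega'}\to Y_{p',\omega'}$. Its symbol is $\overline{P_a}$, so it satisfies the same hypotheses. Choose $\delta$ and $C$ so that (3) holds for both $L$ and $L^*$. Below we decrease $\delta$ finitely many more times, always in terms of $n,m,p,K$.

**Part (b).** Since $w_0\|u\|_{p,\omega}\le\|\mathcal Du\|_{p,\omega}$, the remainder in (3) can be absorbed. Thus both $L$ and $L^*$ are bounded below by $1/(2C)$. This proves (b).

**Part (c).** Let $\Omega$ be bounded. By (16) and the Arzelà–Ascoli theorem, the maps $\nabla^j:X\to L^p(\omega)$ are compact for $j<m$. By (3), both $L$ and $L^*$ therefore have closed range and finite-dimensional kernel. So $L$ is Fredholm.

*The index for $p=2$, $\omega=1$.* For $0\le\tau\le1$, the matrices $(1-\tau)a+\tau a^T$ all have the symbol $P_a$ and satisfy the hypotheses. They define a continuous path of Fredholm operators. Hence $\operatorname{ind}L=\operatorname{ind}(\mathcal D^*a^T\mathcal D)$.

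The operator $u\mapsto\overline{L^*\bar u}$ differs from $\mathcal D^*a^T\mathcal D$ only in terms with $|\alpha|+|\beta|$ odd. Such a term has $|\beta|<m$ or $|\alpha|<m$. It is compact in the first case by the compactness just noted, and in the second case by duality. Therefore $\operatorname{ind}L=\operatorname{ind}L^*=-\operatorname{ind}L$, and the index is zero.

*The kernels do not depend on the space.* By (W) and duality, there is $p_0=p_0(n,p,K)\in(1,2)$ such that $L^p(\Omega,\omega)$, $L^{p'}(\Omega,\omega')$ and $L^2(\Omega)$ all lie between $L^{p_0'}(\Omega)$ and $L^{p_0}(\Omega)$, with continuous embeddings. We show that
$$u\in X_{p_0,1},\quad Lu=0\quad\Longrightarrow\quad u\in X_{p_0',1}.\tag{17}$$
The same argument applies to $L^*$. So both kernels agree with those for $p=2$, $\omega=1$, and (c) follows.

We use Rubio de Francia's iteration. Let $p_0<t\le p_0'$ and $\varrho=(t/p_0)'$. The norm of $\mathcal M$ on $L^\varrho$ is at most some $C_2=C_2(n,p_0)$. For $g\ge0$ with $\|g\|_\varrho=1$, put
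$$\sigma=\sum_{k\ge0}(2C_2)^{-k}\mathcal M^kg.$$
Then $g\le\sigma$, $\|\sigma\|_\varrho\le2$ and $\mathcal M\sigma\le2C_2\sigma$. The bounded weights $\sigma_N=\min(\sigma,N)$ also satisfy $\mathcal M\sigma_N\le2C_2\sigma_N$. So their $A_{p_0}$ constants are bounded in terms of $n$ and $p_0$.

Since $u\in W^{m,p_0}(\mathbb R^n,\sigma_N)$, Proposition 5 applies. Letting $N\to\infty$ gives
$$\int|\mathcal Du|^{p_0}g\lesssim\int(\ell_Ru)^{p_0}\sigma\le2\|\ell_Ru\|_t^{p_0}.$$
Taking the supremum over $g$, we see that $u\in W^{m-1,t}(\mathbb R^n)$ implies $u\in W^{m,t}(\mathbb R^n)$. Alternating this with Sobolev's embedding finitely many times gives $u\in W^{m,p_0'}(\mathbb R^n)$.

It remains to approximate $u$ by test functions. Put $t=p_0'$ and $d=\operatorname{dist}(\cdot,\partial\Omega)$. By flatness, each ball of radius $r\le R$ centred on $\partial\Omega$ contains a ball of radius $r/4$ on which $u=0$. Poincaré's inequality and a covering with bounded overlap give, for small $\varepsilon$ and $j\le m$,
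$$\|\nabla^ju\|_{L^t(\Omega\cap\{d<2\varepsilon\})}\lesssim\varepsilon^{m-j}\|\nabla^mu\|_{L^t(\Omega\cap\{d<C\varepsilon\})}=o(\varepsilon^{m-j}).$$
So cutting $u$ off in the layer $\varepsilon<d<2\varepsilon$ gives functions with compact support in $\Omega$ that converge to $u$ in $W^{m,t}$. Mollifying them proves (17). ∎

## 7. Proof of Theorem B

### The estimate and the index

Let $R\le\min(R_0,1)$ be chosen below, and put $\Lambda=\max(\lambda,1/R)$. Define
$$w_k=\Lambda^{m-k}\quad(k\ge\mu),\qquad w_k=\Lambda^{m-\mu}R^{k-\mu}\quad(k\le\mu).$$
Then $w_{k+1}\le Rw_k$, and $A(\lambda)=\mathcal D^*a\mathcal D$ with
$$a_{\alpha\beta}=\sum_{k\ge\max(|\alpha|,\mu)}\ \sum_{l\ge\max(|\beta|,\mu)}\frac{\lambda^{m-k}}{w_\alpha}\,\frac{\lambda^{m-l}}{w_\beta}\,a^{kl}_{\alpha\beta}.$$
Here $\lambda^{m-k}/w_\alpha\le R^{k-|\alpha|}$. So the principal coefficients enter with constant factors at most $1$, and all others with factors at most $R$. Hence $a$ is bounded by $CK$ and is $(C(\delta+R),R)$-BMO. Moreover,
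$$P_{a(x)}(\xi)=A^0(x,\xi,\lambda)+O\big(R\,W(|\xi|)^2\big).$$
For $|\xi|\ge1/R$ we have $W(|\xi|)\approx|\xi|^\mu(\lambda+|\xi|)^{m-\mu}$, with constants depending only on $m$. The part of $P_{a(x)}$ of degree $2m$ is $A^0(x,\xi,0)$.

It follows that, for small $R$, the matrix $a(x)$ is $(K',R)$-elliptic with $K'=K'(n,m,K)$. Choose $\delta$ and $R$ so small that Theorem A applies with $K'$. This choice is independent of $\lambda$.

With $R$ now fixed, $w_k\approx\lambda^{m-\max(k,\mu)}$ and $W(1/R)\lesssim\lambda^{m-\mu}$ for $\lambda\ge1$. Theorem A gives (5) and the statement about the index.

### The limit $\lambda\to\infty$

Let $\Omega$ be bounded. Put $\varepsilon=1/\lambda$ and
$$L_\varepsilon=\lambda^{2\mu-2m}A(\lambda)=\sum\varepsilon^{k-\mu}\varepsilon^{l-\mu}D^\alpha a^{kl}_{\alpha\beta}D^\beta .$$
Let $|\cdot|_\varepsilon$ and $|\cdot|^*_\varepsilon$ be the norms of $X$ and $Y$ for $w_k=\varepsilon^{\max(k-\mu,0)}$. Then (5) reads
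$$|u|_\varepsilon\le C\big(|L_\varepsilon u|_\varepsilon^*+\|u\|_{p,\omega}\big),\tag{18}$$
and the estimate in (ii) reads $|u|_\varepsilon\le C'|L_\varepsilon u|^*_\varepsilon$. Also, $|\cdot|_\varepsilon$ dominates the $W^{\mu,p}(\omega)$ norm, and $|\cdot|_\varepsilon^*$ is dominated by the $W^{-\mu,p}(\omega)$ norm. We need two facts.

**(I)** *Suppose that $\varepsilon_i\to0$ and $|u_i|_{\varepsilon_i}$ is bounded. Then a subsequence converges to some $u$, weakly in $W_0^{\mu,p}(\Omega,\omega)$ and strongly in $L^p(\omega)$. Along it, $L_{\varepsilon_i}u_i\to A_\infty u$ in distributions.*

The first assertion follows from reflexivity and compactness. For $|\beta|\le l$, the functions $\varepsilon_i^{l-\mu}D^\beta u_i$ are bounded in $L^p(\omega)$. If $l>\mu$, they tend to zero in distributions, hence weakly in $L^p(\omega)$. So the terms with $l>\mu$ tend to zero. The terms with $k>\mu$ tend to zero because of the factor $\varepsilon_i^{k-\mu}$. The remaining terms converge to $A_\infty u$.

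**(II)** *For $\phi\in C_c^\infty(\Omega)$, we have $|L_\varepsilon\phi-A_\infty\phi|_\varepsilon^*\to0$.*

The terms with $l>\mu$ have norm $O(\varepsilon)$. Each term with $l=\mu<k$ has the form $\varepsilon^{k-\mu}D^\alpha g$, where $|\alpha|\le k$ and $g\in L^p(\omega)$ is fixed. For $g'\in C_c^\infty(\Omega)$,
$$|\varepsilon^{k-\mu}D^\alpha g|_\varepsilon^*\le\|g-g'\|_{p,\omega}+\varepsilon^{k-\mu}\|D^\alpha g'\|_{p,\omega}.$$
Density now gives (II).

*Proof that (i) implies (ii).* Suppose the estimate in (ii) fails. Then there are $\varepsilon_i\to0$ and $u_i$ with $|u_i|_{\varepsilon_i}=1$ and $|L_{\varepsilon_i}u_i|^*_{\varepsilon_i}\to0$. The limit $u$ in (I) satisfies $A_\infty u=0$, and $u\ne0$ by (18). This contradicts (i). So the estimate holds, and invertibility follows because the index is zero.

*Proof that (ii) implies (i).* Apply (ii) to $\phi\in C_c^\infty(\Omega)$ and let $\varepsilon\to0$. By (II),
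$$\|\phi\|_{W^{\mu,p}(\omega)}\lesssim\|A_\infty\phi\|_{W^{-\mu,p}(\omega)}.$$
By density, $A_\infty$ is injective.

*Proof of (c).* Put $u_\varepsilon=L_\varepsilon^{-1}F$. By (ii), $|u_\varepsilon|_\varepsilon$ is bounded. So (I) provides a solution $u$ of $A_\infty u=F$, which is unique by (i). For $\phi\in C_c^\infty(\Omega)$, (ii) and (II) give
$$\limsup_{\varepsilon\to0}|u_\varepsilon-\phi|_\varepsilon\lesssim\|A_\infty(u-\phi)\|_{W^{-\mu,p}(\omega)}\lesssim\|u-\phi\|_{W^{\mu,p}(\omega)}.$$
Letting $\phi\to u$ proves the convergence. ∎

## 8. Proof of Corollary C

The weights $\lambda^{m-\max(k,\mu)}$ are nonincreasing in $k$. So smooth cutoffs and coordinate changes act boundedly in both norms, uniformly in $\lambda$.

*Zero boundary data.* Fix a finite atlas in which $A(\lambda)$ has the form (4) with a common constant $K$. Each point has a neighbourhood on which the principal coefficients vary by less than $\delta$. Outside this neighbourhood, replace all coefficients by their values at the point. Theorem B(a) then applies in $\mathbb R^n$ or in a half-space.

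Apply it to $\phi_iu$, where $\{\phi_i\}$ is a finite partition of unity subordinate to these neighbourhoods. For every $\eta>0$, the commutators satisfy
$$\|[A(\lambda),\phi_i]u\|_\lambda^*\lesssim\sum_{l=\mu}^m\lambda^{m-l}\|u\|_{W^{l-1,p}}\le\eta\|u\|_\lambda+C_\eta\lambda^{m-\mu}\|u\|_{L^p}.$$
Summing and choosing $\eta$ small proves the estimate for $u\in W_0^{m,p}(M)$.

*General boundary data.* It suffices to construct, for each $j<m$, an extension $E_jg$ such that
$$\partial_\nu^lE_jg|_{\partial M}=\delta_{lj}\,g\quad(l<m),\qquad\|E_jg\|_\lambda\lesssim[g]_{j,\lambda}.$$
We can then apply the previous case to $u-\sum_jE_j\partial_\nu^ju$. By localization in collar coordinates, we may work in the half-space.

Let $\rho=1$ if $j<\mu$, and let $\rho=\lambda$ otherwise. Put $\rho_i=2^i\rho$. Take a Littlewood–Paley decomposition $g=\sum_{i\ge0}g_i$, where $g_0$ has frequencies $|\xi'|\lesssim\rho$ and $g_i$ has frequencies $|\xi'|\approx\rho_i$ for $i\ge1$. Choose $\zeta\in C_c^\infty(-1,1)$ with $\zeta(t)=t^j/j!$ near $0$, and set
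$$E_jg=\sum_{i\ge0}\rho_i^{-j}\zeta(\rho_ix_n)\,g_i(x').$$
This function has the required traces. By Bernstein's inequality, for $k\le m$,
$$\|\nabla^kE_jg(\cdot,x_n)\|_p\lesssim\sum_{\rho_ix_n<1}\rho_i^{k-j}\|g_i\|_p.$$
Integrate the $p$-th power over the intervals $\rho_{l+1}^{-1}<x_n<\rho_l^{-1}$, and apply Young's inequality with the summable sequence $(2^{-i/p})_{i\ge0}$. This gives
$$\|\nabla^kE_jg\|_p\lesssim\Big(\sum_{i\ge0}\rho_i^{(k-j)p-1}\|g_i\|_p^p\Big)^{1/p}.$$

If $j<\mu$, use $\lambda^{m-\max(k,\mu)}\rho_i^k\le\rho_i^m+\lambda^{m-\mu}\rho_i^\mu$. If $j\ge\mu$, use $\lambda^{m-\max(k,\mu)}\rho_i^k\le\rho_i^m$ and $\|g_0\|_p\lesssim\|g\|_p$. In both cases $\|E_jg\|_\lambda\lesssim[g]_{j,\lambda}$. ∎
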